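\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\def\QGr{\operatorname{QGr}}
\def\Mod{\operatorname{Mod}}
\def\GL{\operatorname{GL}}
\def\sgn{\operatorname{sgn}}
\def\diag{\operatorname{diag}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fo{{\mathfrak o}}
\def\fp{{\mathfrak p}}
\def\ol{\overline}
\def\eps{\varepsilon}
\newcommand{\blk}[3]{\left(\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right)}

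\title[Path algebras of arbitrary growth.]{Classifying the noncommutative projective schemes of path algebras and monomial algebras of arbitrary growth.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holdaway showed that if $A$ is a path algebra or a monomial algebra of finite Gelfand--Kirillov dimension, then $\QGr A$ is classified by a finite poset, its Ext-quiver. This article removes the hypothesis on growth. The Ext-quiver is defined for every finite quiver and is decorated with a lattice, finitely many subspaces and finitely many linear functionals. The result is a complete invariant of $\QGr A$.

An algorithm is then given that decides whether $\QGr A\equiv\QGr A'$, and whether some equivalence preserves the structure sheaf. As a consequence, isomorphism and stable isomorphism of stationary AF-algebras are decidable without any primitivity assumption. Finally, the existence of an equivalence commuting with the twist is decided for a class of quivers containing all those of finite Gelfand--Kirillov dimension.
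\end{abstract}

\maketitle

\section{Introduction.}

Fix a field $k$. Quivers are finite, and a monomial algebra is the quotient of a free algebra on finitely many degree one generators by finitely many words.

In the approach of Artin and Zhang \cite{AZ}, the geometry of a graded algebra $A$ is carried by the category $\QGr A$ of graded modules modulo torsion. This category comes with a structure sheaf $\cO$, the image of $A$, and with a twist functor $(1)$. A basic problem is to tell when two algebras give the same category, the same pair $(\QGr A,\cO)$, or the same triple $(\QGr A,\cO,(1))$. For monomial algebras these are questions about quivers. By \cite{HS0,HS1} there is a graded homomorphism from $A$ to the path algebra of its Ufnarovskii graph $Q_A$ such that $-\otimes_AkQ_A$ induces an equivalence $\QGr A\equiv\QGr kQ_A$. This functor preserves $\cO$ and commutes with the twist. All results below therefore apply to $A$ through $Q_A$.

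Holdaway \cite[Theorem 1.4]{Hol} solved the first problem for path algebras of finite GK-dimension: $\QGr kQ\equiv\QGr kQ'$ exactly when the Ext-quivers $E_Q$ and $E_{Q'}$ are isomorphic. For arbitrary quivers, theorems of Smith \cite{Sm1} and Elliott \cite{Ell} translate the problem into the isomorphism problem for two ordered groups. These groups are direct limits, usually not finitely generated, and the translation gives no way of comparing them. Bratteli, Jorgensen, Kim and Roush \cite{BJKR} found an algorithm that compares them when both incidence matrices are primitive. For recent work on the underlying unordered groups see \cite{Sab}. We know of no earlier solution for general quivers.

A poset cannot suffice. Let $Q_r$ have one loop at a vertex $1$, eight loops at a vertex $2$, and $r\ge1$ arrows from $1$ to $2$. These quivers have the same strongly connected components, ordered in the same way, and their Grothendieck groups are all $\ZZ\oplus\ZZ[1/2]$ as abstract groups. Yet they give three different categories, according to whether $r$ is zero, a nonzero square or a nonsquare modulo $7$ (Example \ref{ex.seven}). The following definition supplies the missing information.

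\begin{Def}\label{def.main}
Let $Q$ have $n$ vertices and incidence matrix $M$. Let $d$ be the least common multiple of the periods of the strongly connected components that contain a cycle. Put $N=M^d$, and let $Q^{(d)}$ be the quiver of $N$.
\begin{enumerate}
\item The {\bf Ext-quiver} $E_Q$ is the poset of those strongly connected components of $Q^{(d)}$ that contain a cycle, with $b\preceq c$ if $Q^{(d)}$ has a path from $b$ to $c$. Let $\lambda_c$ be the spectral radius of the diagonal block $N_c$ of $N$.
\item Let $V=\QQ^nM^n$, a space of row vectors, and $L=V\cap\ZZ^n$. Let $T$ be the automorphism $v\mapsto vM$ of $V$. For an upper set $H\subseteq E_Q$, let $V_H$ consist of the $v\in V$ that vanish on every $c\in E_Q\smallsetminus H$.
\item For $c\in E_Q$ let $H_c=\{b\mid\lambda_a<\lambda_c\text{ whenever }b\preceq a\prec c\}$, and put
$$\tau_c(v)=\lim_{m\to\infty}\lambda_c^{-m}\sum_{i\in c}(vN^m)_i\qquad(v\in V_{H_c}).$$
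\item For a prime $p$ let $L_p=L\otimes\ZZ_p$ and $D_p=\{v\in V\otimes\QQ_p\mid T^mv\to0\}$.
\end{enumerate}
The {\bf decorated Ext-quiver} $\widehat E_Q$ consists of $E_Q$, $V$, $L$ and the $V_H,H_c,\tau_c,D_p$. An {\bf isomorphism} $\widehat E_Q\to\widehat E_{Q'}$ is a poset isomorphism $\pi:E_Q\to E_{Q'}$ together with a linear isomorphism $g:V\to V'$ such that
\begin{enumerate}
\item[(i)] $gV_H=V'_{\pi H}$ for every upper set $H$;
\item[(ii)] $\pi H_c=H'_{\pi c}$, and $\tau'_{\pi c}\circ g$ is a positive multiple of $\tau_c$, for every $c$;
\item[(iii)] $g(L_p+D_p)=L'_p+D'_p$ for every prime $p$.
\end{enumerate}
\end{Def}

These are finite data. The functional $\tau_c$ is given by an eigenvector with algebraic entries, and $D_p$ is a sum of generalized eigenspaces that vanishes unless $p$ divides $\det T$. Let $u\in V$ be the vector with $uM^n=(1,\ldots,1)M^n$. The main results are as follows.

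\begin{Thm}[See Section \ref{sec.class}]\label{thm.A}
Let $Q$ and $Q'$ be any quivers. Then $\QGr kQ\equiv\QGr kQ'$ if and only if $\widehat E_Q\cong\widehat E_{Q'}$. Some equivalence carries $\cO$ to $\cO'$ if and only if some isomorphism $(\pi,g)$ satisfies $gu=u'$.
\end{Thm}

In finite GK-dimension the decorations are determined by the poset, and Theorem \ref{thm.A} becomes Holdaway's theorem (Section \ref{sec.finite}).

\begin{Thm}[See Section \ref{sec.alg}]\label{thm.B}
There is an algorithm which, given any two path algebras or monomial algebras $A$ and $A'$, decides whether $\QGr A\equiv\QGr A'$, and whether $(\QGr A,\cO)\equiv(\QGr A',\cO')$.
\end{Thm}

The same algorithm extends the theorem of \cite{BJKR}, which concerns stable isomorphism for primitive matrices, in two directions.

\begin{Cor}\label{cor.AF}
Stable isomorphism and unital isomorphism are both decidable for unital AF-algebras given by stationary Bratteli diagrams with arbitrary incidence matrices.
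\end{Cor}

There remains the twist. Call $Q$ {\bf thin} if each strongly connected component is a simple cycle or has only one vertex. Quivers of finite GK-dimension are thin, and so are all quivers with a triangular incidence matrix.

\begin{Thm}[See Section \ref{sec.twist}]\label{thm.C}
Let $Q$ and $Q'$ be thin. There is an equivalence $\QGr kQ\equiv\QGr kQ'$ commuting with the twist if and only if some isomorphism $(\pi,g):\widehat E_Q\to\widehat E_{Q'}$ satisfies $gT=T'g$. There is one that also carries $\cO$ to $\cO'$ if and only if one can arrange $gu=u'$ as well. Both conditions are decidable.
\end{Thm}

The proof shows that shift equivalence implies strong shift equivalence for thin quivers. Cases of this in finite GK-dimension are proved in \cite{CGGH,DHN,ADN}, and the graded classification of Leavitt path algebras of graphs with disjoint cycles is the subject of a preprint of Va\v{s} \cite{Vas}. The idea of reducing a matrix to its irreducible components, while keeping track of the maps on their dimension groups, is due to Kim and Roush \cite{KR92}. No priority is claimed for that reduction, of which Section \ref{sec.twist} gives a short proof. Decidability of unpointed shift equivalence is also theirs \cite{KR88}.

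We do not classify triples for all quivers. By Bilich and Dor-On \cite{BD} together with \cite{Sm1}, deciding whether there is an equivalence commuting with the twist amounts to the conjugacy problem for shifts of finite type, which is open. We also give no bound on the running time in Theorem \ref{thm.B}.

Several ingredients have earlier sources. The $\tau_c$ come from the distinguished eigenvectors of Frobenius theory, which were applied to stationary Bratteli diagrams in \cite{BKMS}. The use of $p$-adic eigenspaces and of the algorithms of Grunewald and Segal \cite{GS} follows \cite{KR88,BJKR}; see also \cite{BS}. Reducing an isomorphism problem to a principal ideal problem modulo the radical is the strategy of \cite{BHJ} for lattices. The existence statement in Lemma \ref{lem.ring} is a variant of Pierce's description of subrings of simple algebras \cite{Pi}, and the search in Lemma \ref{lem.principal} is modelled on Kneser's neighbour method.

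\section{Notation and Conventions.}

\subsection{Quivers.}
The entry $M_{ij}$ counts the arrows from $i$ to $j$. A vertex is {\bf cyclic} if it lies on a cycle and {\bf acyclic} otherwise. Inequalities between vectors or matrices are entrywise. For a set $\Gamma$ of vertices, $v|_\Gamma$ and $N_\Gamma$ denote restrictions. By the choice of $d$, every block $N_c$ is primitive. Data belonging to $Q'$ carry a prime.

\subsection{The quotient category.}\label{sec.K0}
Modules are graded right modules, and $\pi^*$ is the quotient functor. Let $\Delta(M)$ be the direct limit of $\ZZ^n\to\ZZ^n\to\cdots$ under $x\mapsto xM$. Its elements are classes $[x,m]=[xM,m+1]$, and those with $x\geq0$ form the positive cone. We use two known results.

\begin{Thm}[\cite{Sm1}; see also {\cite[Section 8]{Hol}}]\label{thm.smith}
There is an ultramatricial algebra $S(Q)$ and an equivalence $\QGr kQ\equiv\Mod S(Q)$ carrying $\cO$ to $S(Q)$. The map $[x,m]\mapsto\sum_ix_i[\pi^*e_ikQ(-m)]$ is an isomorphism of ordered groups $\Delta(M)\to K_0(\QGr kQ)$.
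\end{Thm}

\begin{Thm}[\cite{Ell}, {\cite[Chapter 15]{Good}}]\label{thm.elliott}
Two ultramatricial $k$-algebras are Morita equivalent if and only if their ordered groups $K_0$ are isomorphic. They are isomorphic if and only if some order isomorphism matches the classes of the regular modules. Finitely generated projective modules over such an algebra are isomorphic if they have the same class.
\end{Thm}

The map $[x,m]\mapsto T^{-m-n}(xM^n)$ identifies $\Delta(M)$ with
$$G=\bigcup_{m\ge0}T^{-m}L\subseteq V.$$
Under this identification $[\cO]=u$, the twist acts as $T$, and the positive cone is $G\cap V^+$, where
$$V^+=\{v\in V\mid vN^m\ge0\text{ for some }m\ge0\}.$$

\subsection{Stationary groups.}
A lattice in a finite dimensional $\QQ$-space is the $\ZZ$-span of a basis. A {\bf stationary group} is a group $G=\bigcup_mT^{-m}L$, where $L$ is a lattice in such a space $V$, $T\in\GL(V)$ and $TL\subseteq L$. Define $D_p$ as in Definition \ref{def.main}. For a subgroup $X\subseteq V$ put $X_p=X\otimes\ZZ_p$ and $r_p(X)=\dim_{\mathbb F_p}X/pX$. Recall that $X=V\cap\bigcap_pX_p$.

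\begin{Lem}\label{lem.stat}
Let $G\subseteq V$ and $G'\subseteq V'$ be stationary groups.
\begin{enumerate}
\item $G_p=L_p+D_p$, and $D_p$ is the largest $\QQ_p$-subspace of $G_p$. It is zero if $p\nmid\det T$.
\item A linear map $w:V'\to V$ sends $G'$ into $G$ if and only if $wL'\subseteq G$ and $wD'_p\subseteq D_p$ for all $p$.
\item Membership in $G$ is decidable. The conditions $wD'_p\subseteq D_p$ amount to a computable finite system of linear equations over $\QQ$. For a subspace $U\subseteq V$, the dimension of $D_p\cap U_p$ is computable.
\end{enumerate}
\end{Lem}

\begin{proof}
By Fitting's lemma, $L_p$ is the direct sum of $L_p\cap D_p$, on which $T$ is topologically nilpotent, and a submodule on which $T$ is bijective. This gives (1). Since $wG'\subseteq G$ holds exactly when $wG'_p\subseteq G_p$ for all $p$, (2) follows.

If $ev\in L$ for an integer $e\geq1$, the $T$-orbit of $v$ in the finite group $e^{-1}L/L$ can be listed, and $v\in G$ exactly when it contains $0$. Let $K$ be a number field containing the eigenvalues of $T$ and $T'$, and let $\fp$ be a prime of $K$ over $p$. Let $D_\fp\subseteq V\otimes K$ be the sum of the generalized eigenspaces for eigenvalues in $\fp$. Then $D_p$ and $D_\fp$ span the same subspace over $K_\fp$. So the remaining assertions are linear algebra over $K$. An equation over $K$ in rational unknowns becomes a system over $\QQ$ on expanding in a basis of $K$.
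\end{proof}

\section{The positive cone.}

In this section paths are taken in $Q^{(d)}$, and $i$ {\bf leads to} $j$ if there is a path, possibly trivial, from $i$ to $j$. For $v\in V$ let $H(v)$ be the smallest upper set $H$ with $v\in V_H$.

\begin{Lem}\label{lem.support}
A vector $v\in V$ lies in $V_H$ if and only if it vanishes at every vertex to which no element of $H$ leads. Consequently $V_HN=V_H$ and $H(vN)=H(v)$.
\end{Lem}

\begin{proof}
Sufficiency is clear. Let $v\in V_H$ and $v_j\ne0$. Among the vertices in the support of $v$ that lead to $j$, choose $i$ in an earliest strongly connected component. It is enough to show that $i$ is cyclic, since its component then belongs to $H$.

Suppose not, and let $\Gamma$ be the set of vertices leading to $i$. No arrow enters $\Gamma$ from outside, so $(xN)|_\Gamma=x|_\Gamma N_\Gamma$ for every $x$. Hence $v|_\Gamma$ lies in $\bigcap_m\QQ^\Gamma N_\Gamma^m$, on which $N_\Gamma$ is injective. But $v|_\Gamma$ is nonzero and supported at $i$ alone, so $N_\Gamma$ kills it. This is a contradiction.

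The new description shows that $V_HN\subseteq V_H$. Equality holds because $N$ is invertible on $V$.
\end{proof}

For $c\in E_Q$ let $\xi_c\in L$ be the indicator vector of $c$ multiplied by $N^n$. It is nonnegative, it is positive on $c$, and $H(\xi_c)=\{b\mid c\preceq b\}$. By adding such vectors we see that every upper set is $H(v)$ for some $v\in V^+$. Let $\ell_c$ be the positive left eigenvector of $N_c$ whose entries sum to $1$.

\begin{Lem}\label{lem.tau}
The set $H_c$ is an upper set containing $c$. The limit $\tau_c$ exists and is a computable linear map $V_{H_c}\to\QQ(\lambda_c)$. For $v\in V_{H_c}$:
\begin{enumerate}
\item $\lambda_c^{-m}(vN^m)|_c\to\tau_c(v)\ell_c$, and $\tau_c(vN)=\lambda_c\tau_c(v)$;
\item if no $b\in H(v)$ has $b\preceq c$, then $\tau_c(v)=0$;
\item if some $b\in H(v)$ has $b\preceq c$, and $v\ge0$, then $\tau_c(v)>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
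The first sentence is immediate from the definition. Let $\Gamma$ be the set of vertices lying on paths from elements of $H_c$ to $c$. By Lemma \ref{lem.support}, $(vN^m)|_\Gamma=v|_\Gamma N_\Gamma^m$.

Every $b\in E_Q$ contained in $\Gamma$, other than $c$, has $\lambda_b<\lambda_c$. So $\lambda_c$ is a simple eigenvalue of $N_\Gamma$ and exceeds all others in absolute value. No arrow of $\Gamma$ leaves $c$, so $\ell_c$ extended by zero is a left eigenvector. Thus $\lambda_c^{-m}N_\Gamma^m\to\rho\ell_c$, where $\rho$ is the right eigenvector with $\ell_c\rho=1$. It has entries in $\QQ(\lambda_c)$ and is nonnegative. It is positive on $c$ because $N_c$ is primitive, and therefore positive on $\Gamma$ because every vertex of $\Gamma$ leads to $c$. All assertions follow from $\tau_c(v)=v|_\Gamma\,\rho$ and Lemma \ref{lem.support}.
\end{proof}

Call $c$ {\bf distinguished for} an upper set $H$ if $c\in H\subseteq H_c$. Minimal elements of $H$ are distinguished for $H$, and $H_c$ is the largest upper set for which $c$ is distinguished. Put $C_H=\{v\in V^+\mid H(v)=H\}$.

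\begin{Prop}\label{prop.cone}
$C_H=\{v\in V_H\mid\tau_c(v)>0\text{ for every $c$ distinguished for }H\}$.
\end{Prop}

\begin{proof}
If $v\in C_H$, apply Lemma \ref{lem.tau}(3) to a nonnegative $vN^m$ and use part (1).

Conversely, let $v$ lie in the right hand side. By Lemma \ref{lem.tau}(2), $H(v)$ contains the minimal elements of $H$, so $H(v)=H$. Write $x(m)=vN^m$. For an acyclic vertex $i$, the entry $x(m+1)_i$ is a nonnegative combination of entries of $x(m)$ at vertices that strictly precede $i$. By induction, $x(m)_i$ is eventually nonnegative provided this holds at all cyclic vertices leading to $i$. Also $x(m)|_c=0$ for $c\notin H$. So it suffices to prove that for each $c\in H$ all entries of $x(m)|_c$ are positive when $m\gg0$. We use induction along $\preceq$.

If $c$ is distinguished for $H$, this is Lemma \ref{lem.tau}(1). Otherwise there is $a\in H$ with $a\prec c$ and $\lambda_a\ge\lambda_c$. Let $\Gamma$ be the set of vertices outside $c$ that lead to $c$. By induction and the previous paragraph there is $m_0$ such that $x(m)|_\Gamma\ge0$ for $m\ge m_0$ and $x(m_0)|_a$ is positive. Write
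$$x(m+1)|_c=x(m)|_cN_c+y(m),$$
where $y(m)$ is the contribution of the arrows from $\Gamma$ to $c$. Then $y(m)\ge0$ for $m\geq m_0$.

No arrow enters $\Gamma$ from outside, so $x(m)|_a\ge x(m_0)|_aN_a^{m-m_0}$. Hence the entries of $x(m)|_a$ are at least a positive constant times $\lambda_a^m$. Following a fixed path from $a$ to $c$, we find $\eps>0$ such that some entry of $y(m)$ is at least $\eps\lambda_c^m$ for all large $m$. Now
$$\lambda_c^{-m}x(m)|_c=\lambda_c^{-m}x(m_0)|_cN_c^{m-m_0}+\sum_{j=m_0}^{m-1}\lambda_c^{-m}y(j)N_c^{m-1-j}.$$
The matrices $\lambda_c^{-j}N_c^j$ converge to a positive matrix. So the first term is bounded. The terms of the sum are nonnegative, and all but a bounded number of them have every entry above a fixed positive constant. Therefore every entry of the left side tends to $+\infty$.
\end{proof}

\section{The decorated Ext-quiver is a complete invariant.}\label{sec.class}

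\begin{Prop}\label{prop.orderiso}
A linear isomorphism $g:V\to V'$ satisfies $gV^+=(V')^+$ if and only if there is a poset isomorphism $\pi$ for which {\rm (i)} and {\rm (ii)} of Definition \ref{def.main} hold.
\end{Prop}

\begin{proof}
If (i) and (ii) hold, then $gC_H=C'_{\pi H}$ by Proposition \ref{prop.cone}, and $V^+$ is the union of the $C_H$.

Suppose $gV^+=(V')^+$. For $v\in C_H$ we claim that
$$V_H=\{w\in V\mid ev\pm w\in V^+\text{ for some integer }e\geq1\}.$$
The inclusion $\subseteq$ follows from Proposition \ref{prop.cone}. If $ev\pm w\in V^+$, then $|wN^m|\le evN^m$ for large $m$, so $H(w)\subseteq H(v)$ by Lemma \ref{lem.support}. This proves the claim.

It follows that $g$ matches the subspaces $V_H$ with the subspaces $V'_{H'}$. Every upper set is some $H(v)$, so $V_{H_1}\subseteq V_{H_2}$ only when $H_1\subseteq H_2$. Thus $g$ induces an isomorphism between the lattices of upper sets. Its restriction to the join-irreducible elements, which are the principal upper sets, gives a poset isomorphism $\pi$ satisfying (i). Moreover $gC_H=C'_{\pi H}$.

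Fix $H$. For $b\in H$ and $c$ distinguished for $H$, Lemma \ref{lem.tau} gives
\begin{equation}\label{eq.detect}
\tau_c\text{ is nonzero on }V_{H(\xi_b)}\iff\tau_c(\xi_b)>0\iff b\preceq c.
\end{equation}
So the matrix $(\tau_c(\xi_b))$, with $b$ and $c$ distinguished, is triangular with positive diagonal, and these $\tau_c$ are linearly independent over $\RR$ on $V_H$. By Proposition \ref{prop.cone} they generate the cone of real functionals on $V_H$ that are nonnegative on $C_H$. Hence they span its extreme rays.

Consequently there is a bijection $c\mapsto c'$ between the elements distinguished for $H$ and those distinguished for $\pi H$, such that $\tau'_{c'}\circ g$ is a positive multiple of $\tau_c$ on $V_H$. By \eqref{eq.detect}, for $b\in H$ we have $b\preceq c$ if and only if $\pi b\preceq c'$. Thus $c'=\pi c$. As $H_c$ is the largest upper set for which $c$ is distinguished, $\pi H_c=H'_{\pi c}$. Taking $H=H_c$ gives (ii).
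\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
An order isomorphism $G\to G'$ is the same as a linear isomorphism $g:V\to V'$ with $gG=G'$ and $gV^+=(V')^+$. By Lemma \ref{lem.stat}(1), the first condition is (iii). By Proposition \ref{prop.orderiso}, the second says that (i) and (ii) hold for some $\pi$. Now apply Theorems \ref{thm.smith} and \ref{thm.elliott}.
\end{proof}

\begin{example}\label{ex.seven}
The quiver $Q_r$ of the introduction has $M=\blk{1}{r}{8}$. Here $G=\ZZ\oplus\ZZ[1/2]$, $H_1=H_2=E_Q$, $\tau_1(v)=v_1$ and $\tau_2(v)=rv_1/7+v_2$. An isomorphism to the decorated Ext-quiver of $Q_{r'}$ must have the form
$$g(v_1,v_2)=(v_1,tv_1+2^jv_2),\qquad t\in\ZZ[1/2],\ j\in\ZZ,$$
and (ii) says $r'+7t=2^jr$. So the categories are equivalent exactly when $r'\equiv2^jr\pmod7$ for some $j$. This gives the three classes described earlier. The condition $gu=u'$ adds $t+2^j=1$. So the pairs $(\QGr,\cO)$ are equivalent exactly when $(r'+7)/(r+7)$ is an integer power of $2$.
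\end{example}

\section{Deciding isomorphism.}\label{sec.alg}

\subsection{Marked groups.}
Fix a number field $F\subset\RR$. A {\bf marked group} $\cX$ consists of a stationary group $G\subseteq V$, a linear map $\theta:V\to V$, and a finite list of subspaces $U_i\subseteq V$ with $\QQ$-linear maps $f_i:U_i\to F$, which may be zero. An isomorphism $\cX'\to\cX$ is a linear isomorphism $w:V'\to V$ such that $wG'=G$, $w\theta'=\theta w$, $wU'_i=U_i$, and $f_i\circ w$ is a positive multiple of $f'_i$ for each $i$.

\begin{Thm}\label{thm.marked}
Isomorphism of marked groups is decidable.
\end{Thm}

The proof is in Section \ref{sec.proofmarked}. We first record what it gives.

\begin{Cor}\label{cor.decide}
Given $Q$, $Q'$, $x\in G$ and $x'\in G'$, one can decide whether there is an isomorphism $(\pi,g):\widehat E_Q\to\widehat E_{Q'}$. One can also do so subject to $gx=x'$, to $gT=T'g$, or to both.
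\end{Cor}

\begin{proof}
Let $F$ contain all $\lambda_c$ and $\lambda'_{c'}$. Run through the finitely many $\pi$ with $\pi H_c=H'_{\pi c}$ for all $c$. Mark $G$ by the pairs $(V_H,0)$ and $(V_{H_c},\tau_c)$, and mark $G'$ correspondingly using $\pi$. Take $\theta=T$ if $gT=T'g$ is required, and $\theta=0$ otherwise.

To impose $gx=x'$, replace $G,T,\theta$ by $G\oplus\ZZ$, $T\oplus1$, $\theta\oplus0$. Add the subspaces $V\oplus0$ and $\QQ(x,1)$ with the zero functional, and $0\oplus\QQ$ with the last coordinate as functional. Do the same for $G'$. An isomorphism must then have the form $g\oplus1$ with $gx=x'$.
\end{proof}

Theorem \ref{thm.B} follows from this and Theorem \ref{thm.A}, since $Q_A$ is computed from the relations of $A$. For Corollary \ref{cor.AF}, the AF-algebra with incidence matrix $M$ and initial multiplicities $x$ has ordered $K_0$-group $\Delta(M)$ and unit class $[x,0]$. By Elliott's theorem \cite{Ell}, the ordered group classifies it up to stable isomorphism, and the ordered group with this class classifies it up to isomorphism.

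\subsection{Three lemmas.}

\begin{Lem}\label{lem.section}
Let $G\subseteq V$ be stationary, let $U\subseteq V$ be a subspace, and put $X=G\cap U$. Then $X_p$ is the sum of a $\QQ_p$-subspace and a finitely generated $\ZZ_p$-module. One can compute every $r_p(X)$, and a lattice $X^0\subseteq X$ in $U$ such that $X/X^0$ is divisible and $X^0_p=X_p$ for $p\nmid\det T$.
\end{Lem}

\begin{proof}
We have $X_p=G_p\cap U_p$. Its quotient by $D_p\cap U_p$ embeds in the finitely generated free module $G_p/D_p$. This gives the first assertion, and shows that $r_p(X)=\dim U-\dim(D_p\cap U_p)$. That number is computable by Lemma \ref{lem.stat}.

The lattices $X(m)=U\cap T^{-m}L$ increase to $X$, and $X(m)_p=X_p$ for $p\nmid\det T$. The order of the image of $X(m)$ in $X/pX$ is computable, because $X(m)/pX(m)$ is finite and membership in $pX$ is decidable. Increase $m$ until this order is $p^{r_p(X)}$ for every $p\mid\det T$, and take $X^0=X(m)$.
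\end{proof}

Let $\cB\subseteq\operatorname{End}(V)$ be a given unital subalgebra that preserves every $D_p$. Let $J$ be its radical, which is computable as the kernel of the trace form. Put
$$\cR=\{b\in\cB\mid bG\subseteq G\},$$
and let bars denote images in $\ol\cB=\cB/J$. By Lemma \ref{lem.stat}(2), $\cR=\{b\in\cB\mid bL\subseteq G\}$. Evaluation on a basis of $L$ therefore exhibits $\cR$ and $\cR\cap J$ as intersections of the stationary group $G^{\dim V}$ with subspaces. So Lemma \ref{lem.section} applies to both. An {\bf order} is a unital subring that is a lattice.

\begin{Lem}\label{lem.ring}
One can compute an order $\Lambda\subseteq\ol\cB$ and a central element $z\in\Lambda$, invertible in $\ol\cB$, such that $\ol\cR=\Lambda[z^{-1}]$.
\end{Lem}

\begin{proof}
We first show that such a pair exists. The largest $\QQ_p$-subspace of $\ol\cR_p$ is stable under multiplication by $\ol\cR_p$ on both sides. It is therefore an ideal of the semisimple algebra $\ol\cB_p$, say $\eps_p\ol\cB_p$ with $\eps_p$ a central idempotent. Thus
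$$\ol\cR_p=\eps_p\ol\cB_p\times\Omega_p,$$
where $\Omega_p=(1-\eps_p)\ol\cR_p$ is finitely generated over $\ZZ_p$ by Lemma \ref{lem.section}. Let $\Lambda^0$ be the image of the order $\{b\in\cB\mid bL\subseteq L\}$. For $p\nmid\det T$ we have $\eps_p=0$ and $\Omega_p=\Lambda^0_p$. So there is an order $\Lambda$ with $\Lambda_p=\eps_p\Lambda^0_p\times\Omega_p$ for all $p$.

The center of $\ol\cB$ is a product of number fields. Let $\fo$ be its maximal order. Each $\eps_p$ selects a set of primes of $\fo$ over $p$, and finitely many primes are selected in all. Since class numbers are finite, there is a non-zero-divisor $z_0\in\fo$ divisible by exactly these primes. In $\ol\cB_p$ we have $\eps_pz_0^{m!}\to0$ and $(1-\eps_p)z_0^{m!}\to1-\eps_p$. Choose $z=z_0^{m!}$ such that
$$\eps_pz\in p\,\eps_p\Lambda_p\qquad\text{and}\qquad(1-\eps_p)z\in(1-\eps_p)+p\Omega_p$$
for the finitely many $p$ dividing $\det T$ or $[\fo:\fo\cap\Lambda]$. At every other prime, $z$ is a unit of $\fo_p\subseteq\Lambda_p$. Hence $z\in\Lambda$, and $\Lambda[z^{-1}]_p=\ol\cR_p$ for all $p$.

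To find a pair, enumerate all candidates $(\Lambda,z)$ together with elements of $\cR$ that map to a basis of $\Lambda$ and to $z^{-1}$. For each of them, $Y=\Lambda[z^{-1}]$ is a stationary group contained in $\ol\cR$. Let $\cR^0$ be the lattice from Lemma \ref{lem.section}. Test whether
$$\ol{\cR^0}\subseteq Y\qquad\text{and}\qquad r_p(Y)=r_p(\cR)-r_p(\cR\cap J)\ \text{ for all }p\mid\det T.$$
The right side of the equation is $r_p(\ol\cR)$, because $\ol\cR$ is torsion free. So a correct pair passes the test.

Conversely, suppose a pair passes. Then $C=\ol\cR/Y$ is a divisible torsion group whose $p$-part is zero for $p\nmid\det T$. For $p\mid\det T$, the exact sequence
$$0\to C[p]\to Y/pY\to\ol\cR/p\ol\cR\to0$$
gives $C[p]=0$. Thus $C=0$.
\end{proof}

The next lemma uses two classical results. The Jordan--Zassenhaus theorem \cite[Theorem 26.4]{Re} says that an order in a semisimple $\QQ$-algebra has finitely many isomorphism classes of $\ZZ$-free modules of each finite rank. The other is the following case of \cite[Algorithms A and B]{GS}.

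\begin{Thm}[Grunewald--Segal]\label{thm.GS}
Given two finite lists of $m\times m$ integer matrices, one can decide whether they are simultaneously conjugate under $\GL_m(\ZZ)$, and find a conjugating matrix if they are. Given one list, one can compute a finite generating set of its centralizer in $\GL_m(\ZZ)$.
\end{Thm}

Let $\chi_1,\ldots,\chi_s:\ol\cB\to F$ be unital ring homomorphisms, and let $\sgn:\ol\cB^\times\to\{\pm1\}^s$ record their signs. A $\Lambda$-lattice will mean a lattice $\fa\subseteq\ol\cB$ with $\Lambda\fa=\fa$. Put $\fa[z^{-1}]=\bigcup_jz^{-j}\fa$.

\begin{Lem}\label{lem.principal}
Given a $\Lambda$-lattice $\fa$ and $\sigma\in\{\pm1\}^s$, one can decide whether there is $y\in\ol\cB^\times$ with $\sgn y=\sigma$ and $\fa[z^{-1}]=\Lambda[z^{-1}]y$, and find one if there is.
\end{Lem}

\begin{proof}
First, given $\Lambda$-lattices $\fa$ and $\fb$, one can decide whether $\fa=\fb y$ for some $y$ of prescribed sign, and find such a $y$. Indeed, the $\Lambda$-isomorphisms $\fb\to\fa$ are the right multiplications by elements $y$ with $\fb y=\fa$. Apply Theorem \ref{thm.GS} to the matrices by which a basis of $\Lambda$ acts on $\fa$ and on $\fb$. This yields one such $y$ if any exists, and generators of the group $\{y\mid\fb y=\fb\}$. From these we get all the signs that occur.

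Call $\fa$ and $\fb$ {\bf equivalent} if $\fa=\fb y$ with $\sgn y=(1,\ldots,1)$. By the Jordan--Zassenhaus theorem there are finitely many equivalence classes. Call them {\bf neighbours} if $z\fa\subseteq\fb\subseteq z^{-1}\fa$. This relation is symmetric and is preserved by right multiplication by $\ol\cB^\times$. Each $\Lambda$-lattice has finitely many neighbours, and they can be listed.

The $\Lambda$-lattices joined to $\Lambda$ by a chain of neighbours are exactly those $\fb$ with $\fb[z^{-1}]=\Lambda[z^{-1}]$. One inclusion is clear. For the other, the lattices $\fb+z^j\Lambda$ for $j=0,1,\ldots$ form a chain from $\fb+\Lambda$ to $\fb$. Likewise the lattices $\Lambda+z^j\fb$ form a chain from $\fb+\Lambda$ to $\Lambda$.

Start a list with $\Lambda$. Whenever a listed lattice has a neighbour that is equivalent to no listed lattice, add that neighbour. The process stops, say with $\fb_1,\ldots,\fb_h$. By induction along a chain, every $\fb$ with $\fb[z^{-1}]=\Lambda[z^{-1}]$ is equivalent to some $\fb_i$.

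If $y$ is as in the statement, then $\fa y^{-1}$ is such a $\fb$. So $\fa=\fb_iy_1$ for some $i$ and some $y_1$ of sign $\sigma$. Conversely, any such $y_1$ is as in the statement. The first paragraph decides this for each $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.marked}.}\label{sec.proofmarked}
We may assume that $V\neq0$, and that $f_i$ and $f_i'$ are zero for the same indices $i$. Let $\cW$ be the space of linear maps $w:V'\to V$ such that, for all $p$ and $i$,
$$wD'_p\subseteq D_p,\qquad w\theta'=\theta w,\qquad wU'_i\subseteq U_i,\qquad f_i\circ w|_{U'_i}\in Ff'_i.$$
These conditions are linear over $\QQ$, and $\cW$ is computable by Lemma \ref{lem.stat}. Let $\cB$ be the space defined in the same way with $\cX$ in place of $\cX'$. Then $\cB$ is a unital algebra and $\cW$ is a left $\cB$-module. Define $J$, $\cR$, $\Lambda$ and $z$ as above, and put
$$\cH=\{w\in\cW\mid wG'\subseteq G\}=\{w\in\cW\mid wL'\subseteq G\}.$$
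This is a left $\cR$-module. Lemma \ref{lem.section} provides a lattice $\cH^0\subseteq\cH$ with $\cH/\cH^0$ divisible.

For each $i$ with $f_i\ne0$, define $\chi_i:\cB\to F$ and $\psi_i:\cW\to F$ by $f_i\circ b=\chi_i(b)f_i$ and $f_i\circ w=\psi_i(w)f'_i$. Then $\chi_i$ is a ring homomorphism and $\psi_i(bw)=\chi_i(b)\psi_i(w)$. So $\chi_i$ factors through $\ol\cB$, and $\psi_i$ factors through $\ol\cW=\cW/J\cW$. The algorithm has three steps.

\begin{enumerate}
\item Decide whether $\ol\cW$ is free of rank one over $\ol\cB$, and find a generator $x_0$. This asks whether the dimensions agree and $\det(b\mapsto bx)$ is a nonzero polynomial in $x$. If it is not free of rank one, or some $\psi_i(x_0)$ is zero, answer no. Otherwise identify $\ol\cW$ with $\ol\cB$ by means of $x_0$.
\item Apply Lemma \ref{lem.principal} to $\fa=\Lambda\ol{\cH^0}$, with $\sigma_i$ the sign of $\psi_i(x_0)$. If no $y$ exists, answer no. Otherwise $yx_0\in\fa[z^{-1}]\subseteq\ol\cH$. By enumerating $\cH$, find $w\in\cH$ with $\ol w=yx_0$.
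\item Answer yes if $w$ is an isomorphism of marked groups, and no if it is not. This is decidable by Lemma \ref{lem.stat}.
\end{enumerate}

Every step terminates, and an answer of yes is correct. Suppose that an isomorphism $w_0:\cX'\to\cX$ exists. We show that the answer is yes.

The map $b\mapsto bw_0$ is a bijection $\cB\to\cW$ that carries $\cR$ onto $\cH$, and each $\psi_i(w_0)$ is positive. So step (1) succeeds. The $\ol\cR$-submodule $\fa[z^{-1}]=\ol\cR\,\ol{\cH^0}$ of $\ol\cH=\ol\cR\ol w_0$ contains $e\ol w_0$ for some integer $e\ge1$. The quotient $\ol\cH/\fa[z^{-1}]$ is therefore killed by $e$. It is also divisible, being a quotient of $\cH/\cH^0$. Hence
$$\fa[z^{-1}]=\ol\cR\ol w_0.$$
Thus a suitable $y$ exists, and step (2) produces some $w\in\cH$ with $\ol\cR\ol w=\ol\cR\ol w_0$ and all $\psi_i(w)>0$.

Write $w=rw_0$ with $r\in\cR$. There is $r'\in\cR$ with $r'r\in1+(\cR\cap J)$. Since $J$ is nilpotent, $r$ has a left inverse in $\cR$. This inverse is two-sided because $\cB$ is finite dimensional. Also $\chi_i(r)=\psi_i(w)/\psi_i(w_0)>0$. So $r$ is an automorphism of $\cX$, and $w$ is an isomorphism. \qed

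\section{Equivalences that commute with the twist.}\label{sec.twist}

\subsection{Elementary isomorphisms.}
In this section an isomorphism $\Delta(M)\to\Delta(M')$ means an order isomorphism commuting with $T$. Empty matrices are allowed.

If $M=RS$ and $M'=SR$ for nonnegative integer matrices $R$ and $S$, then $[x,m]\mapsto[xR,m]$ is an isomorphism. Call it {\bf basic}. The map $T$ is basic, and the inverse of the map given by $R$ is $T^{-1}$ times the map given by $S$. Call an isomorphism {\bf elementary} if it is a composite of basic maps and their inverses. Thus $M$ and $M'$ are strong shift equivalent exactly when an elementary isomorphism exists.

The following construction is due to Smith \cite{Sm2}.

\begin{Lem}\label{lem.functor}
Every elementary isomorphism is induced by an equivalence $\QGr kQ\to\QGr kQ'$ that commutes with the twist.
\end{Lem}

\begin{proof}
It suffices to treat a basic map. Choose bimodules $\mathbf R$ and $\mathbf S$ over the two vertex algebras, with dimension matrices $R$ and $S$. Identify the spaces of arrows of $Q$ and $Q'$ with $\mathbf R\otimes\mathbf S$ and $\mathbf S\otimes\mathbf R$. For a graded $kQ$-module $P$, the maps $P_m\otimes\mathbf R\otimes\mathbf S\otimes\mathbf R\to P_{m+1}\otimes\mathbf R$ make $P\otimes\mathbf R$ a graded $kQ'$-module. This functor is exact, preserves torsion, commutes with the twist, and sends $e_ikQ$ to $\bigoplus_j(e_jkQ')^{R_{ij}}$.

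There is a similar functor $-\otimes\mathbf S$. Multiplication $P\otimes\mathbf R\otimes\mathbf S\to P(1)$ is a natural module map whose kernel and cokernel are killed by all arrows. The same holds in the other order. So on the quotient categories both composites are isomorphic to the twist.
\end{proof}

\subsection{Block triangular matrices.}
Fix square nonnegative integer matrices $B$ and $C$, and write $M_X=\blk BXC$ and $U_Z=\blk1Z1$. There is an exact sequence
$$0\to\Delta(C)\to\Delta(M_X)\to\Delta(B)\to0,$$
in which the outer terms carry the induced order and the quotient order. For $X\ge0$ the following maps are basic.
\begin{enumerate}
\item[(a)] If $C=RS$, the map $\diag(1,R)$ from $M_X$ to $\blk B{XR}{SR}$. The second factor is $\blk BXS$.
\item[(b)] If $B=SR$, the map $\diag(R,1)$ from $\blk{RS}{RX}C$ to $M_X$. The second factor is $\blk SXC$.
\item[(c)] If $Z\ge0$ and $ZC\le X$, the map $U_Z$ from $M_X$ to $M_{X-ZC+BZ}$. The second factor is $M_{X-ZC}$.
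\end{enumerate}
Put $X^{[j]}=\sum_{i=0}^{j-1}B^iXC^{j-1-i}$, the upper right block of $M_X^j$. Note that $(BZ-ZC)^{[j]}=B^jZ-ZC^j$.

\begin{Lem}\label{lem.shear}
Let $X,Y,Z$ be nonnegative integer matrices with $Y=X-ZC+BZ$. If $ZC^j\le X^{[j]}$ for some $j\ge1$, then $U_Z$ induces an elementary isomorphism $\Delta(M_X)\to\Delta(M_Y)$.
\end{Lem}

\begin{proof}
Use induction on $j$. The case $j=1$ is (c), so let $j\ge2$. We have
$$U_Z\diag(1,C)=\diag(1,C)U_{ZC},\qquad\diag(B,1)U_Z=U_{BZ}\diag(B,1).$$
By (a) and (b) it is therefore enough to prove the conclusion for
$$(\widetilde X,\widetilde Y,\widetilde Z)=(B^{j-1}XC,\ B^{j-1}YC,\ B^{j-1}ZC).$$

Put $P=ZC^j-X^{[j-1]}C$. The hypothesis says that $P\le B^{j-1}X$. Since $Y^{[j-1]}C\ge0$, we also have $P\le B^{j-1}ZC$. Let $Z_1=\max(P,0)$, taken entrywise. Then $Z_1C\le\widetilde X$ and $Z_1\le\widetilde Z$. By (c), $U_{Z_1}$ is a basic map from $M_{\widetilde X}$ to $M_{X_2}$, where $X_2=\widetilde X-Z_1C+BZ_1$.

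Put $Z_2=\widetilde Z-Z_1\geq0$. Then $\widetilde Y=X_2-Z_2C+BZ_2$, and
$$X_2^{[j-1]}-Z_2C^{j-1}=\widetilde X^{[j-1]}+B^{j-1}Z_1-\widetilde ZC^{j-1}=B^{j-1}(Z_1-P)\ge0.$$
By induction $U_{Z_2}$ is elementary, and hence so is $U_{\widetilde Z}=U_{Z_1}U_{Z_2}$.
\end{proof}

\begin{Prop}\label{prop.reduce}
Let $\varphi:\Delta\blk BXC\to\Delta\blk{B'}Y{C'}$ be an isomorphism that carries $\Delta(C)$ onto $\Delta(C')$. If the induced isomorphisms $\Delta(C)\to\Delta(C')$ and $\Delta(B)\to\Delta(B')$ are elementary, then so is $\varphi$.
\end{Prop}

\begin{proof}
After multiplying $\varphi$ by a power of $T$, both induced maps are composites of basic maps. Apply (a) to the source once for each factor of the first. Apply (b) to the target once for each factor of the second, starting with the last factor. This reduces us to the case where $B=B'$, $C=C'$ and both induced maps are the identity.

Represent the images of the classes $[e_i,0]$ at a common stage $m$. For $m$ large, $T^m\varphi$ is then induced by a nonnegative matrix $\Phi=\blk{B^m}Z{C^m}$ with $M_X\Phi=\Phi M_Y$. Indeed, each of these finitely many equalities and inequalities holds in the limit, and so holds after multiplying $\Phi$ by a high power of $M_Y$. Now
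$$\Phi=\diag(1,C^m)\,U_Z\,\diag(B^m,1).$$
The outer factors are basic maps from $M_X$ to $M_{X_1}$ and from $M_{Y_1}$ to $M_Y$, where $X_1=XC^m$ and $Y_1=B^mY$. The equation $M_X\Phi=\Phi M_Y$ says that $Y_1=X_1-ZC+BZ$.

So $U_Z$ induces an order isomorphism $\Delta(M_{X_1})\to\Delta(M_{Y_1})$. Its inverse is induced by $U_{-Z}$ and is positive. Hence $U_{-Z}M_{X_1}^j\ge0$ for some $j\geq1$, that is, $ZC^j\le X_1^{[j]}$. Lemma \ref{lem.shear} completes the proof.
\end{proof}

\begin{Thm}\label{thm.thin}
If $Q$ and $Q'$ are thin, every isomorphism $\varphi:\Delta(M)\to\Delta(M')$ is elementary.
\end{Thm}

\begin{proof}
Use induction on the number of vertices of $Q$. Deleting a vertex that receives no arrow is a basic map, since $\blk0XC=\binom XC(0\ \ 1)$. So we may assume that neither quiver has such a vertex. If $\Delta(M)=0$, both quivers are then empty.

Otherwise, call a strongly connected component {\bf initial} if no arrow enters it from outside. Each initial component contains a cycle and gives a decomposition $M=\blk BXC$, where $B$ is its incidence matrix. We claim that the resulting subgroups $\Delta(C)$ are the maximal members among the proper order ideals $I$ with $TI=I$. Here an order ideal is a subgroup that is generated by its positive elements and contains every positive element below one of them.

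Such an $I$ is generated by the classes $[e_i,m]$ that it contains. The set of vertices $i$ with $[e_i,0]\in I$ is closed under following arrows. If $I$ is proper, this set misses a vertex, and therefore misses an initial component leading to that vertex. So $I$ lies in the corresponding $\Delta(C)$. The subgroups $\Delta(C)$ are proper and mutually incomparable, which proves the claim.

Thus $\varphi$ carries $\Delta(C)$ onto some $\Delta(C')$. This restriction is elementary by induction. By Proposition \ref{prop.reduce} it remains to consider $\Delta(B)\to\Delta(B')$. Each of $B$ and $B'$ is a cyclic permutation matrix or a $1\times1$ matrix $(a)$ with $a\ge2$. The group is finitely generated only in the first case, so $B$ and $B'$ are of the same kind.

In the first case the isomorphism preserves the cone $\NN^l\subseteq\ZZ^l$. It is therefore a permutation matrix $R$ with $BR=RB'$, and this is basic. In the second case $\Delta(B)=\ZZ[1/a]$ and $T$ is multiplication by $a$. So $B'=B$, and the isomorphism is multiplication by a product of integer powers of primes $p\mid a$. Multiplication by $p$ is basic, since $a=p\cdot(a/p)$.
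\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.C}]
An equivalence commuting with the twist induces an order isomorphism $g$ with $gT=T'g$. If it preserves the structure sheaf, then $gu=u'$. Conversely, by Theorem \ref{thm.thin} and Lemma \ref{lem.functor}, any order isomorphism with $gT=T'g$ is induced by an equivalence commuting with the twist. If $gu=u'$, the image of $\cO$ has the same class as $\cO'$, and so is isomorphic to it by Theorem \ref{thm.elliott}. By Section \ref{sec.class}, order isomorphisms are the isomorphisms of decorated Ext-quivers. Corollary \ref{cor.decide} gives decidability.
\end{proof}

\section{Path algebras of finite GK-dimension.}\label{sec.finite}

Suppose $kQ$ has finite GK-dimension. By Ufnarovskii's criterion \cite{U1}, each strongly connected component containing a cycle is a simple cycle. So the elements of $E_Q$ are the cyclic vertices, and every $N_c$ equals $(1)$.

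Let $b\neq c$ lie on cycles of lengths $l$ and $l'$. Going around these cycles changes the length of a path from $b$ to $c$ by any large multiple of $\gcd(l,l')$. So $Q$ has such a path of length divisible by $d$ exactly when it has one of length divisible by $ll'$. Hence $E_Q$ is the Ext-quiver of \cite{Hol}.

By Lemma \ref{lem.support}, restriction to the cyclic vertices is injective on $V$. The vectors $\xi_c$ restrict to a unitriangular basis of $\ZZ^{E_Q}$. So restriction identifies $L$ with $\ZZ^{E_Q}$ and $V_H$ with $\QQ^H$. All nonzero eigenvalues of $N$ equal $1$. Therefore
$$D_p=0,\qquad H_c=\{b\mid b\not\prec c\},\qquad\tau_c(v)=v_c.$$
The decorations thus depend only on the poset, and Theorem \ref{thm.A} gives \cite[Theorem 1.4]{Hol}.

It also gives an equally explicit classification of pairs. Label $c\in E_Q$ by the subgroup $I_c=\sum_{b\prec c}\ZZ u_b$ of $\ZZ$ together with the residue class $u_c+I_c$.

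\begin{Cor}
Let $kQ$ and $kQ'$ have finite GK-dimension. Then $(\QGr kQ,\cO)\equiv(\QGr kQ',\cO')$ if and only if $E_Q$ and $E_{Q'}$ are isomorphic as labelled posets.
\end{Cor}

\begin{proof}
Identify the two posets by an isomorphism $\pi$. The maps $g$ satisfying (i)--(iii) are those of the form $(gv)_c=v_c+\sum_{b\prec c}g_{bc}v_b$ with arbitrary integers $g_{bc}$. If $gu=u'$, then $I'_c\subseteq I_c$ and $u'_c\in u_c+I_c$. Applying this to $g^{-1}$ as well shows that the labels agree. Conversely, if the labels agree, we can choose the $g_{bc}$ for each $c$ so that $u'_c-u_c=\sum_{b\prec c}g_{bc}u_b$. Now apply Theorem \ref{thm.A}.
\end{proof}

\end{document}
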